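\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathfrak X}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Diffusions with partial annihilation: a short proof]{A short proof of the hydrodynamic limit for diffusions with partial annihilation through membranes}
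\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Fan proved a functional law of large numbers for two families of reflected diffusions that annihilate in pairs near an interface. We give a short proof in the same generality. Deleting one particle changes the set of survivors by exactly one particle, so the Efron--Stein inequality gives variances of order $1/N$. After a short period of free motion, this bound makes the two-point correlation function factorize uniformly, which closes the equation for the mean density. The proof needs no martingale problem, no tightness criterion and no hierarchy of equations. It also works for smaller annihilation distances, and it corrects a normalizing factor in the limit equation.
\end{abstract}

\maketitle

\section{Introduction}

The transport of charges in a solar cell motivates the following particle system, introduced by Chen and Fan \cite{CF}. Two bounded domains $D_+$ and $D_-$ in $\R^d$ touch along an interface $I$. Each contains at most $N$ particles, positive in $D_+$ and negative in $D_-$. The particles move as independent reflected diffusions and are absorbed on harvest sets $\Lambda_\pm$ disjoint from $I$. A positive particle at $x$ and a negative particle at $y$ annihilate each other at rate $\ell_{\delta_N}(x,y)/(2N)$. The potential $\ell_\delta$ has size $\lambda\delta^{-d-1}$, and it vanishes unless $x$ and $y$ are within distance $\delta$ of a common point of $I$.

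The main theorem of \cite{CF} identifies the hydrodynamic limit of this system. The difficulty is that the interaction concentrates on a set of codimension $d+1$, so weak convergence of the empirical measures does not control the annihilation term. The purpose of this paper is to give a short, self-contained proof of that theorem.

\subsection{Main result}

Let $\X^{N,\pm}_t$ put mass $1/N$ on each particle present in $\bar D_\pm$ at time $t$. Let $\rho_\pm\,dx$ be the symmetrizing measures of the diffusions, $\mathcal A^\pm$ their generators, and $\vec\nu_\pm$ the inward conormal fields. Suppose that the initial measures converge to $u^\pm_0\rho_\pm\,dx$, with $u_0^\pm$ continuous and zero on $\Lambda_\pm$. Theorem~\ref{T:main} says that $\X^{N,\pm}_t$ converges to $u_\pm(t,x)\rho_\pm(x)\,dx$, uniformly on bounded time intervals, where
\begin{equation}\label{E:pde}
\begin{cases}
\partial_t u_\pm=\mathcal A^\pm u_\pm &\text{in } D_\pm,\\
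u_\pm=0 &\text{on }\Lambda_\pm,\\
\rho_\pm\,\partial u_\pm/\partial\vec\nu_\pm=\beta\,u_+u_-\1_I &\text{on }\partial D_\pm\setminus\Lambda_\pm,
\end{cases}
\qquad
\beta:=\kappa_d\,\lambda\,\rho_+\rho_-,\quad \kappa_d:=2^{(d-5)/2}.
\end{equation}
As in \cite{CF}, the domains are only Lipschitz and the initial configurations are otherwise arbitrary.

\begin{remark}[The coefficient $\beta$]\label{R:beta}
In \cite{CF} the limit equation is printed with $\lambda$ in place of $\beta$. For the particle system defined there, two factors must be restored.

First, formula (1.3) of \cite{CF} amounts to $\kappa_d=1$. But for $D_+=(0,1)$ and $D_-=(-1,0)$, the set $I^\delta$ of Assumption~\ref{A:pot} is a quarter of a disc, so $\kappa_1=1/4$. Lemma~\ref{L:mink} gives the general value. Second, the limit is identified in \cite{CF} with $\rho_\pm=1$. Multiplying $\rho_\pm$ by constants does not change the particles, and the factor $\rho_+\rho_-$ is what keeps the limit measure unchanged too.

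Both points concern normalization only. Dividing $\ell_\delta(x,y)$ by $\kappa_d\rho_+(x)\rho_-(y)$ gives another admissible potential, and for it Theorem~\ref{T:main} yields exactly the equation printed in \cite{CF}.
\end{remark}

\begin{remark}[The annihilation distance]
The proof in \cite{CF} assumes $\liminf_N N\delta_N^d>0$, and the authors ask whether this is the sharpest condition. It is not. We need only $N\delta_N^{d-1}\to\infty$ if $d\ge2$, and $N/|\log\delta_N|\to\infty$ if $d=1$. For $d\ge 2$ the exponent $d-1$ is optimal; see Example~\ref{Ex:sharp}.
\end{remark}

\subsection{Key ideas}

Give each pair of particles one clock. When it rings, remove the pair if both members are still present. If one particle is deleted at the start, then at every later time the set of survivors changes by exactly one element. The Efron--Stein inequality therefore gives
\begin{equation}\label{E:idea}
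\Var\la\phi,\X^N_t\ra\le 2\|\phi\|_\infty^2/N,
\end{equation}
however singular the rates are. So it is enough to find the limit of the mean density $f_t$.

The equation for $f_t$ involves the two-point density $F_t$. Switch off the clocks during $(t-h,t]$. By a union bound, this changes $f_t$ and $F_t$ by $O(\sqrt h)+o(1)$ in the \emph{uniform} norm. With the clocks off, $F_t-f_t\otimes f_t$ is, up to a small diagonal term, the covariance of two observables at time $t-h$, namely those given by two heat kernels. By \eqref{E:idea} it is $O(h^{-d}/N)$. Hence $F_t-f_t\otimes f_t\to0$ uniformly. A uniform estimate can be integrated against the singular potential, and the equation for $f_t$ closes.

\subsection{Literature}

The proof in \cite{CF} is the only one we know in this generality. It constructs martingales for the particle system and proves tightness. It then identifies the first and second moments of every limit point, using two lemmas on the interchange of limits. These steps take up more than half of that paper. From \cite{CF} we take the model, the comparison with independent particles and the idea of the boundary estimate \eqref{E:strip}. We use none of its results.

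Correlation functions are a standard tool for reaction--diffusion systems; see \cite{DP} and Fan's exposition \cite{Fan}. The usual method proves compactness for the correlation functions of all orders, and then uniqueness for the infinite BBGKY hierarchy. The hierarchy is used for a lattice version of the model in \cite{CFrw}, and in \cite{CFfl} for the present model with i.i.d.\ initial positions and no harvest. We keep its first equation and the compactness step for the one-point function. Other approaches to annihilation or coagulation in the bulk are due to Dittrich \cite{Dit}, Sznitman \cite{Szn}, Hammond and Rezakhanlou \cite{HR}, and Huang \cite{Hua}.

The one-particle discrepancy is not new. It is the tracer of two-type annihilating random walks, as in Cabezas, Rolla and Sidoravicius \cite{CRS}. It is also the stability of greedy matchings under deletion of a vertex (see Dyer and Frieze \cite{DF}), which Behnezhad, Hajiaghayi and Harris \cite{BHH} combine with the Efron--Stein inequality. Our contribution is to use this variance bound, after a short free motion, to close the first equation of the hierarchy.

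Section~\ref{S:2} contains the heat kernel estimates and the assumptions. Sections~\ref{S:3} and \ref{S:4} define the particle system and the limit equation, and Section~\ref{S:5} states the theorem. Section~\ref{S:6} reduces it to the convergence of the mean density, which is proved in Section~\ref{S:7}.

\section{Preliminaries}\label{S:2}

We fix a time horizon $T$ and write $\|\cdot\|$ for the uniform norm (the essential supremum, for densities). Constants $C$ may depend on $T$, on the model and on the limiting initial density, but not on $N$.

\subsection{Reflected diffusions with absorption}\label{S:2.1}

Let $D\subset\R^d$ be a bounded Lipschitz domain, with surface measure $\sigma$. Let $\rho\in W^{1,2}(D)\cap C(\bar D)$ be strictly positive, and put $m=\rho\,dx$. Let $\mathbf a$ be a bounded, symmetric, uniformly elliptic matrix with entries in $W^{1,2}(D)$. The \emph{$(\mathbf a,\rho)$-reflected diffusion} $\bar X$ is the process associated with the Dirichlet form $\frac12\int_D\nabla f\cdot\mathbf a\nabla g\,dm$ on $W^{1,2}(D)$.

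We use the following classical facts \cite{BH,GSC}, which are also the starting point of \cite{CF}. The process $\bar X$ is conservative and strong Markov, has continuous paths, and can start from any point of $\bar D$. Its semigroup $\bar P_t$ has a symmetric density $\bar p$ with respect to $m$. This density is continuous on $(0,\infty)\times\bar D\times\bar D$, and on bounded time intervals
\begin{equation}\label{E:gauss}
\bar p(t,x,y)\le Ct^{-d/2}\exp\bigl(-|x-y|^2/(Ct)\bigr).
\end{equation}

Cover $\partial D$ by finitely many Lipschitz graphs. The $\delta$-neighborhood of a graph has vertical sections of length at most $C\delta$. Integrating \eqref{E:gauss} over the $d-1$ horizontal variables therefore gives, for $x\in\bar D$ and $t\le T$,
\begin{equation}\label{E:strip}
\int_{\partial D}\bar p(t,x,z)\,\sigma(dz)\le\frac C{\sqrt t},\qquad
\int_{\{\dist(y,\partial D)\le\delta\}}\bar p(t,x,y)\,m(dy)\le\frac{C\delta}{\sqrt t}.
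\end{equation}
By the strong Markov property,
$\P_x(\sup_{t\le h}|\bar X_t-x|\ge2a)\le2\sup_{t\le h,\,y}\P_y(|\bar X_t-y|\ge a)$, and the right side tends to $0$ with $h$ by \eqref{E:gauss}. Hence, for every $\phi\in C(\bar D)$,
\begin{equation}\label{E:omega}
\omega_\phi(h):=\sup_x\E_x\sup_{t\le h}|\phi(\bar X_t)-\phi(x)|\longrightarrow0\qquad\text{as }h\to0.
\end{equation}

Let $\Lambda\subset\bar D$ be closed, and put $T_\Lambda=\inf\{t>0:\bar X_t\in\Lambda\}$. Assume that $\Lambda$ is \emph{regular}, that is, $\P_x(T_\Lambda=0)=1$ for $x\in\Lambda$. Let $X$ be $\bar X$ sent to a cemetery at time $T_\Lambda$. All functions are zero at the cemetery. The semigroup $P_t$ of $X$ is symmetric in $L^2(m)$ \cite[Theorem 4.4.2]{FOT}. Write $C_\infty=\{\phi\in C(\bar D):\phi=0\text{ on }\Lambda\}$. For $\phi\in C_\infty$ we have $\phi(X_t)=\phi(\bar X_{t\wedge T_\Lambda})$, so $\omega_\phi$ also bounds the oscillation of $\phi(X)$. In particular $\|P_t\phi-\phi\|\le\omega_\phi(t)$.

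The next lemma is standard (compare Chung \cite{Chu}). We include a proof for completeness.

\begin{lem}\label{L:kernel}
$P_t$ has a symmetric density $p\le\bar p$ with respect to $m$, which is continuous on $(0,\infty)\times\bar D\times\bar D$ and vanishes when a space variable lies in $\Lambda$.
\end{lem}

\begin{proof}
For Borel $\phi$ with $\|\phi\|\le1$ and $0<s<t$,
\[
\bar P_sP_{t-s}\phi(x)=\E_x\bigl[\phi(\bar X_t);\ \bar X\text{ avoids $\Lambda$ during }(s,t]\bigr].
\]
For fixed $s$ these functions form an equicontinuous family. They differ from $P_t\phi(x)$ by at most $\P_x(T_\Lambda\le s)$, which tends to $0$ locally uniformly off $\Lambda$ as $s\to0$, by \eqref{E:omega}. So $x\mapsto P_t(x,\cdot)$ is continuous in total variation off $\Lambda$. It is continuous at points of $\Lambda$ too, because $P_t1=\inf_s\bar P_sP_{t-s}1$ is upper semicontinuous and vanishes there.

The density $g_t(x,\cdot)\le\bar p(t,x,\cdot)$ of $P_t(x,\cdot)$ is thus continuous in $x$ with values in $L^1(m)$, and hence in $L^2(m)$. By the symmetry of $P_{t/2}$, the function $p(t,x,y)=\int g_{t/2}(x,w)g_{t/2}(y,w)\,m(dw)$ is a density for $P_t$. It is symmetric, continuous in $(x,y)$, at most $\bar p$, and zero for $x\in\Lambda$. Finally, $p(t,\cdot,y)=P_{t-s}[p(s,\cdot,y)]$ and $\{p(s,\cdot,y):y\in\bar D\}$ is compact in $C_\infty$. Joint continuity now follows from the strong continuity of $P_t$ on $C_\infty$.
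\end{proof}

\subsection{Assumptions and notation}

The first two assumptions are those of \cite{CF}.

\begin{assumption}[Geometry]\label{A:geo}
$D_\pm$ are bounded Lipschitz domains, and $I:=\bar D_+\cap\bar D_-=\partial D_+\cap\partial D_-$. Each $D_\pm$ carries data $(\mathbf a_\pm,\rho_\pm,\Lambda_\pm)$ as in Section~\ref{S:2.1}, with $\Lambda_\pm\cap I=\varnothing$.
\end{assumption}

\begin{assumption}[Potential]\label{A:pot}
$\lambda\ge0$ is continuous on $I$, and $\widehat\lambda\in C(\bar D_+\times\bar D_-)$ satisfies $\widehat\lambda(z,z)=\lambda(z)$ for $z\in I$. Let $c_{d+1}$ be the volume of the unit ball of $\R^{d+1}$, and put
\[
I^\delta=\{(x,y)\in D_+\times D_-:\ |x-z|^2+|y-z|^2<\delta^2\text{ for some }z\in I\},\qquad
\ell^*_\delta=\frac{\widehat\lambda\,\1_{I^\delta}}{c_{d+1}\delta^{d+1}}.
\]
The functions $\ell_\delta\in C(\bar D_+\times\bar D_-)$ satisfy $0\le\ell_\delta\le\ell^*_\delta$ on $D_+\times D_-$, and $\|\ell_\delta-\ell^*_\delta\|_{L^2(D_+\times D_-)}\to0$ as $\delta\to0$.
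\end{assumption}

\begin{assumption}[Distance]\label{A:dist}
$\delta_N\to0$. Moreover $N\delta_N^{d-1}\to\infty$ if $d\ge2$, and $N/|\log\delta_N|\to\infty$ if $d=1$. This holds whenever $\delta_N\to0$ and $\liminf_N N\delta_N^d>0$.
\end{assumption}

To treat both species at once, we work on the \emph{disjoint} union $S$ of $\bar D_+$ and $\bar D_-$. A point $z\in I$ has two copies $z_\pm\in S$. From now on $m,\Lambda,X,P_t,p,C_\infty$ and $\omega_\phi$ denote the objects on $S$ obtained from those on the two components; in particular $p=0$ between different components. Define a symmetric kernel on $S\times S$ by
\[
k_N(x,y)=k_N(y,x)=\tfrac12\ell_{\delta_N}(x,y)\qquad(x\in\bar D_+,\ y\in\bar D_-),
\]
with $k_N=0$ for two points of the same component. Put $q_N(x)=\int k_N(x,y)\,m(dy)$ and $P^{(2)}_t=P_t\otimes P_t$.

We write $\la\phi,\mu\ra=\int\phi\,d\mu$ for a measure $\mu$. For two functions, $\la\cdot,\cdot\ra$ is the integral of their product against $m$ or $m\otimes m$, and $\|\cdot\|_1$ is the corresponding $L^1$ norm.

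\begin{lem}\label{L:kato}
We have $\|P_tq_N\|\le Ct^{-1/2}$ for $0<t\le T$, and
\[
\theta_N:=\frac1N\int_0^T\|P^{(2)}_tk_N\|\,dt\longrightarrow0.
\]
\end{lem}

\begin{proof}
Write $\delta=\delta_N$. The kernel $k_N$ is at most $C\delta^{-d-1}$, and it vanishes unless both arguments are within $\delta$ of one point of $I$. So $q_N\le C\delta^{-1}\1_{\{\dist(\cdot,I)\le\delta\}}$, and the first bound follows from \eqref{E:strip}. Bounding one of the two heat kernels by $Ct^{-d/2}$ then gives
$\|P^{(2)}_tk_N\|\le C\min(\delta^{-d-1},t^{-(d+1)/2})$.
The integral of this over $(0,T]$ is at most $C\delta^{1-d}$ if $d\ge2$, and at most $C(1+|\log\delta|)$ if $d=1$.
\end{proof}

\section{The particle system}\label{S:3}

Fix $N$, and label the initial particles by integers $i$. There are at most $N$ in each component of $S$. Given their initial positions, let $X_i$ be independent copies of $X$. Let $e_{ij}=e_{ji}$, $i<j$, be independent exponential variables of mean one, independent of the paths. The clock of the pair $\{i,j\}$ rings once, at the time
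\[
\tau_{ij}=\inf\Bigl\{t\ge 0:\ \frac1N\int_0^tk_{ij}(r)\,dr\ge e_{ij}\Bigr\}\in(0,\infty],
\qquad k_{ij}(r):=k_N(X_i(r),X_j(r)).
\]
The finite $\tau_{ij}$ are almost surely distinct. Let $A_0$ be the set of all labels. At time $\tau_{ij}$, remove $i$ and $j$ if both are present, and otherwise do nothing. Let $A_t$ be the set of labels left at time $t$, and put
\[
\la\phi,\X^N_t\ra=\frac1N\sum_{i\in A_t}\phi(X_i(t)).
\]
A harvested particle keeps its label, but it sits at the cemetery and contributes nothing. The restrictions of $\X^N_t$ to the two components are the measures $\X^{N,\pm}_t$.

Given the paths $\mathbf X=(X_i)$, the clocks are independent with hazard rates $k_{ij}/N$. So $(A_t)$ is then a finite Markov chain in which each remaining pair is removed at rate $k_{ij}(t)/N$. This is the chain that \cite[Section 3]{CF} constructs one jump at a time. For $s<t$, the definition of $\tau_{ij}$ and the forward equation of the chain give
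\begin{align}
\P(s<\tau_{ij}\le t\mid\mathbf X)&\le\frac1N\int_s^tk_{ij}(r)\,dr,\label{E:ring}\\
\P(i\in A_s\setminus A_t\mid\mathbf X)&=\frac1N\sum_{j\ne i}\int_s^tk_{ij}(r)\,\P(i,j\in A_r\mid\mathbf X)\,dr.\label{E:forward}
\end{align}
The set $A_r$ is determined by the $e_{ij}$ and the paths up to time $r$. Given these, the paths continue as independent copies of $X$. We refer to this as the Markov property at time $r$.

\section{The coupled heat equation}\label{S:4}

With $\beta$ as in \eqref{E:pde}, define a finite measure $\gamma$ on $S\times S$ by
\[
\int G\,d\gamma=\frac12\int_I\bigl[G(z_+,z_-)+G(z_-,z_+)\bigr]\beta(z)\,\sigma(dz).
\]

\begin{definition}
A \emph{solution} of \eqref{E:pde} with initial value $u_0\in C_\infty$ is a function $u\in C([0,T];C_\infty)$ such that
\begin{equation}\label{E:mild}
u_t(x)=P_tu_0(x)-\int_0^t\!\!\int p(t-r,x,y)\,u_r(y)u_r(y')\,\gamma(dy,dy')\,dr.
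\end{equation}
\end{definition}

Write $u_\pm$ and $p^\pm$ for the restrictions to $\bar D_\pm$. For $x\in\bar D_\pm$ the inner integral equals $\frac12\int_Ip^\pm(t-r,x,z)\beta(z)u_+(r,z)u_-(r,z)\,\sigma(dz)$. Thus $u$ is the probabilistic solution of \cite[Definition 4.2]{CF}, with coefficient $\beta$. By \eqref{E:strip},
\begin{equation}\label{E:gamma}
\sup_x\int p(t,x,y)\,\gamma(dy,dy')\le Ct^{-1/2},\qquad 0<t\le T.
\end{equation}

\begin{prop}\label{P:unique}
There is at most one solution with a given initial value.
\end{prop}

\begin{proof}
Let $w(t)$ be the uniform distance at time $t$ between two solutions. They are bounded, so \eqref{E:gamma} gives $w(t)\le K\int_0^t(t-r)^{-1/2}w(r)\,dr$ for some $K$. For $\alpha>0$, the number $W=\sup_te^{-\alpha t}w(t)$ therefore satisfies $W\le K\sqrt{\pi/\alpha}\,W$. Taking $\alpha$ large gives $W=0$.
\end{proof}

Existence will come out of the proof of the theorem.

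\section{Main result: precise statement}\label{S:5}

Let $\mathfrak M$ be the set of nonnegative Borel measures on $S\setminus\Lambda$ with mass at most one on each component. As in \cite[Remark 5.2]{CF}, we give it the metric
$\varrho(\mu,\nu)=\sum_n2^{-n}|\la\phi_n,\mu-\nu\ra|$,
where the $\phi_n$ lie in the unit ball of $C_\infty$ and span a dense subspace.

\begin{thm}[Hydrodynamic limit]\label{T:main}
Let Assumptions \ref{A:geo}--\ref{A:dist} hold. Suppose that $\X^N_0$ converges in law in $\mathfrak M$ to $u_0m$, where $u_0\in C_\infty$. Then, for every $T>0$, equation \eqref{E:mild} has a unique solution $u$, and
\[
\sup_{t\le T}\varrho(\X^N_t,u_tm)\longrightarrow0\quad\text{in probability.}
\]
In particular, $\X^N$ converges in law to $(u_tm)_{t\le T}$ in $D([0,T],\mathfrak M)$.
\end{thm}

\begin{remark}\label{R:weak}
One may instead test measures against all bounded continuous functions on $S\setminus\Lambda$. That topology is metrized by $\varrho(\mu,\nu)+|\la1,\mu-\nu\ra|$. We also prove the theorem with this metric in both the hypothesis and the conclusion.
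\end{remark}

The following example is not used in the proof.

\begin{example}\label{Ex:sharp}
Let $d\ge2$, and replace Assumption~\ref{A:dist} by $N\delta_N^{d-1}\to0$. Then annihilation disappears in the limit. To see this, write $\delta=\delta_N$, and let $K_a$ be the set of $(x,y)\in\bar D_+\times\bar D_-$ with both points within distance $a$ of one point of $I$. Its volume is at most $Ca^{d+1}$. By \eqref{E:gauss} there is $c>0$ such that a pair of independent reflected diffusions started in $K_\delta$ lies in $K_{2\delta}$ with probability at least $1/2$ at each time $r\le c\delta^2$. For any starting points and $0<s<T$, the strong Markov property and \eqref{E:gauss} give
\[
\tfrac12c\delta^2\,\P(\text{the pair visits $K_\delta$ during }[s,T])
\le\int_s^{T+1}\P(\text{the pair is in $K_{2\delta}$ at time }r)\,dr\le C_s\delta^{d+1}.
\]
So $\E|A_s\setminus A_T|\le C_sN^2\delta^{d-1}=o(N)$. Lemma~\ref{L:short} below does not use the rate in Assumption~\ref{A:dist}, and it lets us send $s$ to $0$. Thus only $o(N)$ particles are annihilated, and the limit is $(P_tu_0)m$, as for $\lambda=0$.
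\end{example}

\section{Hydrodynamic limit}\label{S:6}

By Skorokhod's representation we may assume that $\X_0^N$ converges almost surely. By conditioning and bounded convergence, it is then enough to treat \emph{deterministic} initial positions, and we do so from now on. Thus $\la\phi,\X^N_0\ra\to\la\phi,u_0\ra$ for all $\phi\in C_\infty$, uniformly on compact subsets of $C_\infty$.

\subsection{Variance and oscillation}

We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}. Let $Z$ be a square integrable function of independent variables $\zeta_1,\dots,\zeta_n$, and let each $Z_i$ be a square integrable function of the $\zeta_j$ with $j\ne i$. Then $\Var Z\le\sum_i\E(Z-Z_i)^2$.

For $\phi\in C_\infty$ put
\[
O^\phi_{s,h}=\sup_{s\le t\le s+h}|\la\phi,\X^N_t-\X^N_s\ra|.
\]

\begin{lem}\label{L:var}
For bounded Borel $\phi$ we have $\Var\la\phi,\X^N_t\ra\le2\|\phi\|^2/N$. For $\phi\in C_\infty$ we have $\Var O^\phi_{s,h}\le8\|\phi\|^2/N$.
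\end{lem}

\begin{proof}
Run the system a second time, with the same paths and clocks, from the label set $A_0\setminus\{i\}$. We claim that the two sets of survivors always differ by exactly one label. This is true at time $0$. Suppose that just before a ring the two sets are $B$ and $B\cup\{j\}$, in either order, with $j\notin B$. A ring that does not involve $j$ has the same effect on both sets. A ring of $\{j,l\}$ leaves $B$ unchanged. It turns $B\cup\{j\}$ into $B\setminus\{l\}$ if $l\in B$, and leaves it unchanged otherwise. This proves the claim.

Deleting particle $i$ therefore changes $\la\phi,\X^N_t\ra$ by at most $\|\phi\|/N$, and $O^\phi_{s,h}$ by at most $2\|\phi\|/N$. The variables $\zeta_i=(X_i,(e_{ij})_{j>i})$ are independent, there are at most $2N$ of them, and the system without particle $i$ does not depend on $\zeta_i$. Apply the Efron--Stein inequality.
\end{proof}

\begin{lem}\label{L:short}
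The quantity $\eta(h):=\sup_{s\ge0}\limsup_NN^{-1}\E|A_s\setminus A_{s+h}|$ tends to $0$ as $h\to0$. Moreover, for $\phi\in C_\infty$ and $s\ge 0$,
\[
\limsup_N\E\, O^\phi_{s,h}\le2\omega_\phi(h)+\|\phi\|\,\eta(h).
\]
\end{lem}

\begin{proof}
Take $\chi\in C_\infty$ with $0\le\chi\le1$ and $\chi=1$ near both copies of $I$. A particle annihilated during $(s,s+h]$ comes within $\delta_N$ of $I$ during $[s,s+h]$. So, for large $N$,
\[
\1_{\{i\in A_s\setminus A_{s+h}\}}\le\chi(X_i(s))+\sup_{s\le t\le s+h}|\chi(X_i(t))-\chi(X_i(s))|.
\]
Hence $N^{-1}\E|A_s\setminus A_{s+h}|\le\la P_s\chi,\X^N_0\ra+2\omega_\chi(h)$. The first term converges to $\la P_s\chi,u_0\ra\le\|u_0\|\,\|\chi\|_1$. Since $I$ is compact and has zero volume, $\|\chi\|_1$ can be made arbitrarily small. This proves the first assertion. The second follows from
\[
O^\phi_{s,h}\le\frac1N\sum_i\sup_{s\le t\le s+h}|\phi(X_i(t))-\phi(X_i(s))|+\frac{\|\phi\|}N\,|A_s\setminus A_{s+h}|.\qedhere
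\]
\end{proof}

\subsection{The mean density}

For $t>0$, let $f^N_t$ be the density of the measure $\E\X^N_t$ with respect to $m$. The following proposition is proved in Section~\ref{S:7}.

\begin{prop}\label{P:mean}
Equation \eqref{E:mild} has a solution $u$, and $\|f^N_t-u_t\|\to0$ for every $t\in(0,T]$.
\end{prop}

\subsection{Proof of Theorem \ref{T:main}}

By Proposition~\ref{P:mean} and Lemma~\ref{L:var}, $\la\phi,\X^N_s\ra\to\la\phi,u_s\ra$ in probability for every $s\in(0,T]$ and every bounded Borel $\phi$. For $\phi\in C_\infty$ this holds also at $s=0$.

Fix $\phi\in C_\infty$, and divide $[0,T]$ into finitely many intervals $[s,s+h]$ of equal length. By Lemma~\ref{L:var}, each $O^\phi_{s,h}$ differs from its mean by a quantity that tends to $0$ in probability. So Lemma~\ref{L:short} shows that, with probability tending to one,
\[
\sup_{t\le T}|\la\phi,\X^N_t\ra-\la\phi,u_t\ra|\le h+2\omega_\phi(h)+\|\phi\|\,\eta(h)+\sup_{|t-t'|\le h}|\la\phi,u_t-u_{t'}\ra|.
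\]
The right side tends to $0$ with $h$. Applying this to each $\phi_n$ proves the theorem.

In the setting of Remark~\ref{R:weak}, $\la1,\X^N_t\ra\to\la1,u_t\ra$ in probability for every $t\in[0,T]$, now including $t=0$. The left side is nonincreasing in $t$ and the limit is continuous, so this convergence is uniform in $t$ as well. \qed

\section{Characterization of the mean}\label{S:7}

\subsection{Minkowski content of the interface}

The next lemma is a one-sided version of the Minkowski content formula \cite[Theorem 3.2.39]{Fed}. We prove it directly.

\begin{lem}\label{L:mink}
For $g\in C(\bar D_+\times\bar D_-)$,
\[
\lim_{\delta\to0}\frac1{c_{d+1}\delta^{d+1}}\int_{I^\delta}g(x,y)\,dx\,dy=\kappa_d\int_Ig(z,z)\,\sigma(dz).
\]
\end{lem}

\begin{proof}
By a partition of unity, we may assume that $g(x,y)=0$ unless $x$ lies in a compact subset of an open set $U$ in which $D_+$ is the region above the graph of a Lipschitz function $\psi:\R^{d-1}\to\R$. Write $z(\xi)=(\xi,\psi(\xi))$, and substitute
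\[
x=z(\xi)+\delta se_d,\qquad y=z(\xi)+\delta w,\qquad s>0,\ w\in\R^d.
\]
Then $dx\,dy=\delta^{d+1}d\xi\,ds\,dw$. As a function of $(\xi,s,w)$, the integrand $g\1_{I^\delta}$ is bounded and has bounded support, uniformly for small $\delta$. So it is enough to find its limit almost everywhere. If $z(\xi)\notin I\cap U$, the limit is $0$, because $I$ is closed.

Apply the theorems of Rademacher and Lebesgue. For almost every $\xi$ with $z=z(\xi)\in I\cap U$, both $\partial D_+$ and $\partial D_-$ are differentiable at $z$, and $\xi$ is a density point of $\{\xi':z(\xi')\in I\}$. Let $n$ be the inward unit normal of $D_+$ at $z$, and let $H=n^\perp$. As $\delta\to0$, the sets $(D_\pm-z)/\delta$ converge to half-spaces. These are disjoint, so they are $\{w:\pm w\cdot n>0\}$. Also $(I-z)/\delta$ converges to $H$: its limit points lie in $H$ by differentiability, and every point of $H$ is a limit by the density property.

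Let $\pi_H$ be the orthogonal projection on $H$, and put $a=sn_d$, $a'=w\cdot n$ and $v=\pi_H(w-se_d)/\sqrt2$. Then
\[
\min_{\zeta\in H}\bigl(|se_d-\zeta|^2+|w-\zeta|^2\bigr)=a^2+a'^2+|v|^2.
\]
So for almost every $(s,w)$ the integrand converges to $g(z,z)$ times the indicator of
\[
\{a>0>a',\ a^2+a'^2+|v|^2<1\},
\]
a quarter of the unit ball of $\R^{d+1}$. Since $ds\,dw=2^{(d-1)/2}n_d^{-1}\,da\,da'\,dv$ and $\sigma(dz)=n_d^{-1}d\xi$, dominated convergence gives the result with $\kappa_d=2^{(d-1)/2}/4$.
\end{proof}

Assumption~\ref{A:pot} implies $\|\ell_\delta-\ell^*_\delta\|_{L^1}\to0$. Therefore
\begin{equation}\label{E:weak}
\la G,k_N\ra\longrightarrow\int G\,d\gamma\qquad\text{for every }G\in C(S\times S).
\end{equation}

\subsection{Correlation functions}

We drop the superscript $N$ from densities. For $t>0$, define the two-point density $F_t$ by
\[
\la\Phi,F_t\ra=\frac1{N^2}\sum_{i\ne j}\E[\Phi(X_i(t),X_j(t));\ i,j\in A_t].
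\]
Without annihilation the mean density would be $b_t(x)=\la p(t,x,\cdot),\X^N_0\ra$. The paths are independent, so $0\le f_t\le b_t$ and $0\le F_t\le b_t\otimes b_t$.

By Lemma~\ref{L:kernel}, the set $\{p(t,x,\cdot):x\in S\}$ is compact in $C_\infty$. Hence $\|b_t-P_tu_0\|\to0$ for each $t>0$. Put $M=\|u_0\|+1$. Since $b_t=P_{t-\eps}b_\eps$, for every $\eps>0$ there is $N(\eps)$ such that
\begin{equation}\label{E:M}
f_t\le b_t\le M,\qquad F_t\le M^2\qquad\text{for }t\ge\eps,\ N\ge N(\eps).
\end{equation}
In the next two lemmas, $N\ge N(\eps)$, $\eps\le s<t\le T$ and $h=t-s$. The constants do not depend on $\eps$.

\begin{lem}\label{L:one}
For bounded Borel $\phi$,
\begin{equation}\label{E:duhamel}
\la\phi,f_t\ra=\la P_h\phi,f_s\ra-\int_s^t\la(P_{t-r}\phi\otimes1)\,F_r,\,k_N\ra\,dr.
\end{equation}
Moreover,
\begin{equation}\label{E:free1}
\|f_t-P_hf_s\|\le C\sqrt h.
\end{equation}
\end{lem}

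\begin{proof}
By the Markov property at time $s$, and then by \eqref{E:forward},
\begin{align*}
\la P_h\phi,f_s\ra-\la\phi,f_t\ra&=\frac1N\sum_i\E[\phi(X_i(t));\ i\in A_s\setminus A_t]\\
&=\frac1{N^2}\sum_{i\ne j}\int_s^t\E[\phi(X_i(t))\,k_{ij}(r);\ i,j\in A_r]\,dr.
\end{align*}
The Markov property at time $r$ replaces $\phi(X_i(t))$ by $P_{t-r}\phi(X_i(r))$, which gives \eqref{E:duhamel}. By \eqref{E:M}, symmetry and Lemma~\ref{L:kato}, the integral in \eqref{E:duhamel} has absolute value at most
$M^2\int_s^t\la|\phi|,P_{t-r}q_N\ra\,dr\le C\sqrt h\,\|\phi\|_1$.
This gives \eqref{E:free1} by duality.
\end{proof}

\begin{lem}[Factorization]\label{L:two}
$\|F_t-f_t\otimes f_t\|\le C\bigl(\sqrt h+\theta_N+h^{-d}/N\bigr)$.
\end{lem}

\begin{proof}
We first compare $F_t$ with $P^{(2)}_hF_s$. For bounded Borel $\Phi\ge0$, the Markov property at time $s$ gives
\[
\la\Phi,P^{(2)}_hF_s-F_t\ra=\frac1{N^2}\sum_{i\ne j}\E\bigl[\Phi(X_i(t),X_j(t));\ \{i,j\}\subset A_s,\ \{i,j\}\not\subset A_t\bigr]\ge0.
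\]
On the event shown, a clock involving $i$ or $j$ rings during $(s,t]$. By \eqref{E:ring}, its conditional probability given the paths is at most
\[
\frac1N\int_s^t\Bigl(k_{ij}(r)+\sum_{l\ne i,j}\bigl(k_{il}(r)+k_{jl}(r)\bigr)\Bigr)\,dr.
\]
This bound involves only the independent paths. Use the Markov property at time $r$ and the bound $b_r\le M$, and then symmetry and Lemma~\ref{L:kato}, to get
\begin{align*}
\la\Phi,P^{(2)}_hF_s-F_t\ra&\le\int_s^t\Bigl\la P^{(2)}_{t-r}\Phi,\ \frac{M^2}Nk_N+M^3(q_N\otimes1+1\otimes q_N)\Bigr\ra\,dr\\
&\le C(\theta_N+\sqrt h)\,\|\Phi\|_1.
\end{align*}
Hence
\begin{equation}\label{E:free2}
\|F_t-P^{(2)}_hF_s\|\le C(\theta_N+\sqrt h).
\end{equation}

Next put $\phi_x=p(h,x,\cdot)$, so that $P_hf_s(x)=\E\la\phi_x,\X^N_s\ra$. Adding and subtracting the terms $i=j$ in the definition of $F_s$, we find
\[
P^{(2)}_hF_s(x,y)-P_hf_s(x)\,P_hf_s(y)=\Cov\bigl(\la\phi_x,\X^N_s\ra,\la\phi_y,\X^N_s\ra\bigr)-\frac1N\E\la\phi_x\phi_y,\X^N_s\ra.
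\]
By Lemma~\ref{L:var} and \eqref{E:gauss}, this has absolute value at most $4\|\phi_x\|\|\phi_y\|/N\le Ch^{-d}/N$. Finally, $\|P_hf_s\otimes P_hf_s-f_t\otimes f_t\|\le C\sqrt h$ by \eqref{E:M} and \eqref{E:free1}. Combining these two bounds with \eqref{E:free2} proves the lemma.
\end{proof}

Letting $N\to\infty$ and then $h\to0$, we obtain
\begin{equation}\label{E:chaos}
\|F_t-f_t\otimes f_t\|\longrightarrow0\qquad\text{for every }t\in(0,T].
\end{equation}

\subsection{Proof of Proposition \ref{P:mean}}

\emph{Compactness.} Let $N\ge N(\eps)$ and $t>\eps$. By \eqref{E:free1}, $f_t$ is the uniform limit of the functions $P_{t-s}f_s\in C_\infty$ as $s\uparrow t$. We use this continuous version of $f_t$, for which \eqref{E:free1} holds at every point. Let $t,t'\in[2\eps,T]$ with $|t-t'|\le h\le\eps$, and put $s=\min(t,t')-h$. Then
\[
|f_t(x)-f_{t'}(x')|\le C\sqrt h+M\,\|p(t-s,x,\cdot)-p(t'-s,x',\cdot)\|_1.
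\]
Since $p$ is uniformly continuous on $[h,2h]\times S\times S$, the functions $f^N$ with $N\ge N(\eps)$ are equicontinuous on $[2\eps,T]\times S$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence has a further subsequence that converges locally uniformly on $(0,T]\times S$. The limit $u$ is continuous and satisfies $0\le u_t\le P_tu_0$. By Proposition~\ref{P:unique}, it remains to show that $u$, with the value $u_0$ at time $0$, is a solution.

\emph{The equation.} Along the subsequence, $\|F_r-u_r\otimes u_r\|\to0$ for each $r>0$, by \eqref{E:chaos}. The masses $\la1,k_N\ra$ are bounded. So \eqref{E:weak} and bounded convergence allow us to pass to the limit in \eqref{E:duhamel}. For $\phi\in C_\infty$ and $0<s<t\le T$ we get
\begin{equation}\label{E:limit}
\la\phi,u_t\ra=\la P_{t-s}\phi,u_s\ra-\int_s^t\!\!\int P_{t-r}\phi(y)\,u_r(y)u_r(y')\,\gamma(dy,dy')\,dr.
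\end{equation}

\emph{The initial value.} We have $\|b_s-f_s\|_1\le N^{-1}\E|A_0\setminus A_s|$, and therefore $\|P_su_0-u_s\|_1\le\eta(s)$. By Lemma~\ref{L:short}, $u_s\to u_0$ in $L^1(m)$ as $s\to0$. So \eqref{E:limit} holds with $s=0$, which gives \eqref{E:mild} for almost every $x$. Both sides of \eqref{E:mild} are continuous in $x$, by \eqref{E:gamma} and dominated convergence, so it holds for every $x$. Finally, \eqref{E:mild} and \eqref{E:gamma} give $\|u_t-P_tu_0\|\le C\sqrt t$. Hence $u\in C([0,T];C_\infty)$. \qed

\end{document}
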